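\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{THEOREM}{Theorem}
\renewcommand\theTHEOREM{\Alph{THEOREM}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\spf{\operatorname{Spf}}
\newcommand\iso{\xrightarrow{\ \sim\ }}
\newcommand\tX{{\widetilde X}}
\newcommand\tR{{\widetilde R}}
\newcommand\F{\mathcal F}
\newcommand\Conn[1]{{\mathcal{C}onn_\lambda(#1)}}
\newcommand\tConn[1]{{\widetilde{\mathcal{C}onn}_\lambda(#1)}}
\newcommand\MS{{\mathbf M_\sharp}}
\newcommand\pS{{p_\sharp}}
\newcommand\Cn{{\mathbf{Conn}_\lambda}}
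\newcommand\Cnfp{{\mathbf{Conn}'_{form}}}
\newcommand\Hg{{\mathbf{Higgs}}}
\newcommand\Hgp{{\mathbf{Higgs}'}}

\title[Connections with a small parameter and the Riccati equation]
{Connections with a small parameter on a curve and the Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arinkin showed that rank two bundles with a formal $\lambda$-connection and a smooth spectral
curve correspond to line bundles with a logarithmic connection on the spectral curve. We give a
short proof, valid in families, based on the Riccati equation of the WKB method. We then deduce
Arinkin's description of the moduli stack of such bundles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A rank two Higgs bundle on a curve $X$ whose spectral curve $\tX$ is smooth amounts to a line
bundle on $\tX$. Arinkin \cite{Ar} extended this correspondence to $\lambda$-connections, where
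$\lambda$ is a formal parameter. The line bundle then carries a $\lambda$-connection of its own,
with residue $-\lambda/2$ at the ramification points (Theorem~\ref{th:A}). As a consequence,
part of the moduli stack of $\lambda$-connections is the quotient of a moduli stack of rank one
objects by a foliation (Theorem~\ref{th:B}). Our purpose is to give a simpler proof.

The proof in \cite{Ar} takes as known the case of an unramified spectral curve, which is due in
essence to Wasow \cite{Wa}. Both sides of the correspondence are embedded in fibered products of
groupoids, and gluing reduces their comparison to a formal disc around a branch point. On the
disc, gauge transformations of $2\times2$ matrices are analyzed by means of the centralizer of
the Higgs field.

Here we choose a cyclic vector and work with scalar equations. Locally, $\tX$ is a curve
$y^2=q(z)$ and the $\lambda$-connection is an equation $\nabla^2e=a\nabla e+be$. The rank one
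object comes from the solution $s=y+O(\lambda)$ of the Riccati equation
\[
s^2+\lambda s'=as+b.
\]
Because $\tX$ is smooth, the form $\theta=dz/2y$ has neither zeros nor poles. We use this fact
twice.

The first use concerns objects. The coefficients $a_k,b_k$ of $\lambda^k$ in $a,b$ enter the
corresponding coefficient of $s\,dz$ through the term $(a_ky+b_k)\theta$, which is an arbitrary
regular form. Apart from one logarithmic term, the poles of $s\,dz$ are those of an exact form.
So one can solve for either side of the correspondence in terms of the other.

The second use concerns morphisms. The vector field $2y\,d/dz$ dual to $\theta$ has no zeros, so
it raises the order of every pole. It follows that a horizontal map defined away from the
branch points extends across them.

No formal discs, fibered products, or matrix gauge transformations are needed, and the unramified
case is proved along with the rest. The argument applies as written to families and to
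non-invertible morphisms; both extensions are indicated in \cite{Ar} without details.

\begin{remark}
The tools are classical. The Riccati recursion and the relation between the even and odd parts
of $s$ belong to WKB analysis (\cite[\S2]{KT}, \cite[\S1.1]{Iw}), and the lowering of poles
modulo exact forms is Hermite reduction. The first order operator in Section~\ref{sc:morphisms}
is the transport operator of semiclassical analysis. Viewing the WKB method as a passage to rank
one connections on $\tX$ is also familiar in the analytic setting (\cite{HN}, \cite{Ni}). An
inspection of leading poles and the use of formal logarithms in rank one already occur in
\cite[\S4]{Ar}, and our deduction of Theorem~\ref{th:B} follows the plan of \cite[\S5]{Ar}. What
we add is the observation that these tools suffice for Theorem~\ref{th:A}.
\end{remark}

\begin{remark}
Theorem~\ref{th:A} is closely related to the quantization of line bundles on a smooth Lagrangian
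subvariety, here $\tX\subset T^*X$. That much more general problem was treated by D'Agnolo and
Schapira \cite{DS} using microdifferential operators, and by Baranovsky, Ginzburg, Kaledin and
Pecharich \cite{BGKP} using Harish-Chandra torsors. We use neither theory.
\end{remark}

\subsection{Conventions and notation}
We work over $\C$; any algebraically closed field of characteristic zero would do. The letter
$K$ denotes a commutative $\C$-algebra. On a curve over $K$, differentials and connections are
relative to $K$. For a scheme or stack $S$, we put
$S[[\lambda]]=\varinjlim S\times\spec\C[\lambda]/(\lambda^n)$. The coefficient of $\lambda^k$ in
a series $f$ is $f_k$. Likewise, the subscript $0$ on a bundle or an operator means reduction
modulo $\lambda$. Finally, $\epsilon^2=0$.

\section{Main results}

\subsection{$\lambda$-connections on a curve}
Let $X$ be a smooth curve over $K$, projective or not.

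\begin{definition}
A \emph{$\lambda$-connection} on a vector bundle $L$ over $X[[\lambda]]$ is a
$K[[\lambda]]$-linear map $\nabla:L\to L\otimes\Omega_X$ such that
$\nabla(fe)=f\nabla e+\lambda e\otimes df$ for all functions $f$ and sections $e$. A
\emph{morphism} of bundles with $\lambda$-connections is a map of bundles that is horizontal,
that is, commutes with $\nabla$.
\end{definition}

Let $\mu$ be the tautological form on $T^*X$. A \emph{spectral curve} is a subscheme
$\tX\subset T^*X$ with equation $\mu^2-t_1\mu+t_2=0$, where
$t_i\in H^0(X,\Omega_X^{\otimes i})$. Fix a spectral curve that is smooth over $K$. Let
$p:\tX\to X$ be the projection and $D\subset\tX$ its ramification divisor. We compare two
categories:
\begin{itemize}
\item $\Conn{\tX}$ consists of rank two bundles $L$ on $X[[\lambda]]$ with a
$\lambda$-connection $\nabla$ such that the Higgs field $\nabla_0$ has trace $t_1$ and
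determinant $t_2$;
\item $\tConn{\tX}$ consists of line bundles $l$ on $\tX[[\lambda]]$ with a logarithmic
$\lambda$-connection $\delta:l\to l\otimes\Omega_\tX(D)$ such that $\delta_0=\mu$ and the
residue of $\delta$ along $D$ is $-\lambda/2$.
\end{itemize}
We often omit $\nabla$ and $\delta$ from the notation.

\begin{THEOREM}[Arinkin]\label{th:A}
There is a canonical equivalence $\F:\Conn{\tX}\iso\tConn{\tX}$. It commutes with \'etale
localization on $X$ and with change of the ring $K$. If $l=\F(L)$, then the Higgs bundle
$(L_0,\nabla_0)$ is canonically isomorphic to $(p_*l_0,p_*\mu)$.
\end{THEOREM}

The statement in \cite[\S2.1]{Ar} is obtained by taking $K=\C$ and keeping only the invertible
morphisms.

\subsection{Moduli space of $\lambda$-connections}\label{sc:moduli}
Now let $X$ be a connected smooth projective curve of genus $g$ over $\C$. We recall the
standard constructions needed to state the second theorem.

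Let $\Cn$ be the stack of triples $(L,\nabla,\lambda)$, where $\lambda$ is a scalar and $\nabla$
is a $\lambda$-connection on a rank two bundle $L$ over $X$. It is algebraic and locally of
finite type, and its fiber over $\lambda=0$ is the stack $\Hg$ of Higgs bundles. The map
$(\tX,l)\mapsto(p_*l,p_*\mu)$ identifies the stack of smooth spectral curves equipped with a
line bundle with an open substack of $\Hg$ (\cite{Hi}, \cite{BNR}). Let $\Hgp$ be the open part
of this substack where $l^{\otimes2}(-D)$ has degree zero on each component of $\tX$.

\begin{remark}
For $g\ge2$, the curve $\tX$ is connected and the condition says that $\deg p_*l=0$, as in
\cite{Ar}. For $g=1$, there are two components, and the degree condition of \cite{Ar} has to be
read on each of them. For $g=0$, there are no smooth spectral curves.
\end{remark}

Let $\MS$ be the stack of triples $(\tX,l,\partial)$, where $\tX$ is a smooth spectral curve,
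$l$ is a line bundle on it, and $\partial:l\to l\otimes\Omega_\tX(D)$ is an ordinary connection
with residue $-1/2$ along $D$. Giving $\partial$ is the same as giving a regular connection on
$l^{\otimes2}(-D)$. Hence the forgetful map
\[
\pS:\MS\to\Hgp
\]
is a torsor under the vector bundle with fibers $H^0(\tX,\Omega_\tX)$.

The stack $\MS$ is a gerbe, banded by a torus, over a smooth algebraic space. By $T\MS$ we mean
the pull-back of the tangent bundle of that space; thus a tangent vector is an isomorphism class
of first order deformations. A \emph{foliation} is a subbundle of $T\MS$ closed under the
bracket. A \emph{quotient} by a foliation is a smooth surjective representable morphism with
connected fibers whose relative tangent bundle is that foliation. Over $\C[[\lambda]]$, these
conditions are imposed modulo every power of $\lambda$.

A form $\omega\in H^0(\tX,\Omega_\tX)$ determines two tangent vectors at $(\tX,l,\partial)$.
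\begin{itemize}
\item The vector $v_0(\omega)$ is the deformation $(\tX,l,\partial+\epsilon\omega)$.
\item The vector $v_\infty(\omega)$ moves $\tX$ and carries $(l,\partial)$ along
isomonodromically. In detail, the symplectic form on $T^*X$ turns $\omega$ into a normal vector
field, hence into a first order deformation of $\tX$. The sign is such that away from $D$, this
deformation is translation by $\epsilon\omega$ along the fibers of $T^*X$. Locally, the deformed
curve retracts onto $\tX$ compatibly with the ramification divisors. The pull-backs of
$(l,\partial)$ under any two such retractions are identified by $\partial$, and so they glue.
\end{itemize}
These vectors form subbundles $\zeta_0,\zeta_\infty\subset T\MS$. Their fibers meet only in
zero, because $v_0(\omega)$ fixes $\tX$ and $v_\infty(\omega)$ moves it if $\omega\ne0$.
Therefore the vectors $v_0(\omega)-\lambda v_\infty(\omega)$ form a subbundle $\zeta_\lambda$ of
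the same rank as $\zeta_0$, depending algebraically on $\lambda$.

\begin{THEOREM}[Arinkin]\label{th:B}
Let $\Cnfp$ be the formal completion of $\Cn$ along $\Hgp$.
\begin{enumerate}
\item For every $\lambda\in\C$, the subbundle $\zeta_\lambda$ is a foliation.
\item There is a canonical morphism $\Phi:\MS[[\lambda]]\to\Cnfp$ over $\spf\C[[\lambda]]$ that
is a quotient by $\zeta_\lambda$. Thus $\MS[[\lambda]]/\zeta_\lambda$ exists and equals $\Cnfp$.
\end{enumerate}
\end{THEOREM}

\subsection{Organization}
Section~\ref{sc:reduction} sharpens Theorem~\ref{th:A} and reduces it to a local statement,
Proposition~\ref{pp:local}, which is proved in Section~\ref{sc:proof}. These two sections rely
on no outside results beyond basic commutative algebra. Section~\ref{sc:foliations} contains the
proof of Theorem~\ref{th:B}.

\section{Reduction of Theorem~\ref{th:A} to scalar equations}\label{sc:reduction}

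\subsection{Refinement of Theorem~\ref{th:A}}
Put $X_u=X-p(D)$ and $\tX_u=\tX-D$. Since $p$ is \'etale over $X_u$, we have two functors
\[
\Conn{\tX}\xrightarrow{\ R\ }\Conn{\tX_u}\xleftarrow{\ \tR\ }\tConn{\tX},
\qquad R(L)=L|_{X_u},\quad \tR(l)=(p_*l)|_{X_u}.
\]

\begin{theorem}\label{th:refined}
Let $X$ be a smooth curve over $K$ and $\tX$ a smooth spectral curve.
\begin{enumerate}
\item The functors $R$ and $\tR$ are fully faithful.
\item They have the same essential image.
\item For any isomorphism $\alpha:R(L)\iso\tR(l)$, the reduction $\alpha_0$ extends to an
isomorphism $L_0\iso p_*l_0$ over $X$.
\end{enumerate}
\end{theorem}

This implies Theorem~\ref{th:A}. Indeed, define $\F(L)$ to be an object $l$ equipped with an
isomorphism $\alpha:R(L)\iso\tR(l)$. By (1) and (2), the pair $(l,\alpha)$ exists and is unique
up to a unique isomorphism, and $\F$ is an equivalence. It commutes with \'etale localization and
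with change of $K$ because $R$ and $\tR$ do. The assertion about Higgs bundles follows from (3).

\begin{remark}
Theorem~\ref{th:refined} also contains the refinement given in \cite[Theorem~3.2]{Ar}. There the
target of $R$ and $\tR$ is replaced by the groupoid of objects of $\Conn{\tX_u}$ together with
an extension to $X$ of the underlying Higgs bundle. Forgetting the extension is a faithful
functor, so (1) gives full faithfulness for that target too, while (2) and (3) show that the
essential images still agree. In particular, $\F$ is the functor of \cite{Ar}.
\end{remark}

\subsection{}\label{sc:coordinates}
Subtracting $t_1/2$ from every $\nabla$ and $p^*t_1/2$ from every $\delta$ translates the
spectral curve and commutes with $R$ and $\tR$. So we may assume that $t_1=0$.

Suppose that $X=\spec A$ and that $z\in A$ is an \'etale coordinate. Write $f'=df/dz$. Then
$\tX=\spec B$, where
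\[
B=A\oplus Ay,\qquad y^2=q\in A,\qquad\mu=y\,dz,\qquad D=\{y=0\}.
\]
By the Jacobian criterion, smoothness of $\tX$ means that
\begin{equation}\label{eq:smooth}
q'\text{ is invertible in }A/qA=B/yB.
\end{equation}
Thus $q$ is an \'etale coordinate near its zeros. In particular, $D$ is \'etale over $K$ and $q$
is not a zero divisor. So $A$ and $B$ embed in the coordinate rings $A_u=A[q^{-1}]$ and
$B_u=A_u\oplus A_uy$ of $X_u$ and $\tX_u$. The derivation $d/dz$ acts on $B_u$ by $y'=q'/2y$,
and preserves both summands.

Put $\theta=dz/2y$. Then $dz=2y\theta$ and $dy=q'\theta$, so \eqref{eq:smooth} gives
\begin{equation}\label{eq:theta}
\Omega_B=B\theta.
\end{equation}
Since $df=2yf'\theta$, the derivation $2y\,d/dz$ preserves $B$.

Let us describe the objects locally on $X$. We write $\nabla$ also for its contraction with
$d/dz$.

Let $L\in\Conn{\tX}$. The traceless matrix $\nabla_0$ vanishes at no point, because at such a
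point both $q=-\det\nabla_0$ and $q'$ would vanish. So $\nabla_0$ is nowhere scalar, and has a
cyclic vector at each point. Hence $L$ locally has a basis $e,\nabla e$. By the Cayley--Hamilton
theorem for $\nabla_0$,
\begin{equation}\label{eq:ab}
\nabla^2e=a\nabla e+be,\qquad a\in\lambda A[[\lambda]],\quad b\in q+\lambda A[[\lambda]].
\end{equation}
Conversely, any such $a,b$ define an object $L_{a,b}\in\Conn{\tX}$.

Let $l\in\tConn{\tX}$. Since $p$ is finite, the bundle $l$ is trivial locally on $X$. In a
trivialization, $l=B[[\lambda]]$ and
\begin{equation}\label{eq:eta}
\delta=\lambda d+\eta,\qquad
\eta\in y\,dz-\frac\lambda2\,\frac{dy}y+\lambda\Omega_B[[\lambda]].
\end{equation}
Conversely, any such $\eta$ defines an object $l_\eta\in\tConn{\tX}$.

\begin{definition}
The objects $L_{a,b}$ and $l_\eta$ are \emph{matched} if there exist
$s\in y+\lambda B_u[[\lambda]]$ and $h\in B_u[[\lambda]]$ such that
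\begin{align}
s^2+\lambda s'&=as+b,\label{eq:Riccati}\\
s\,dz&=\eta+\lambda^2dh.\label{eq:gauge}
\end{align}
\end{definition}

Given a matched pair, let $M_s\in\Conn{\tX_u}$ be the $A_u[[\lambda]]$-module $B_u[[\lambda]]$
with the operator $\nabla=\lambda\,d/dz+s$. Consider the maps
\begin{equation}\label{eq:match}
R(L_{a,b})\xrightarrow{\ e\mapsto1,\ \nabla e\mapsto s\ }M_s
\xrightarrow{\ f\mapsto\exp(\lambda h)f\ }\tR(l_\eta).
\end{equation}
The first is horizontal by \eqref{eq:Riccati}, and the second by \eqref{eq:gauge}. Modulo
$\lambda$, the first sends the basis $e,\nabla e$ to the basis $1,y$, and the second is the
identity. So both are isomorphisms, and their composition has the property stated in
Theorem~\ref{th:refined}(3).

\begin{example}
For the Airy equation, $a=0$ and $b=q=z$. Here
$s=y-\frac14\lambda y^{-2}-\frac5{32}\lambda^2y^{-5}+\cdots$, and one can take
$\eta=y\,dz-\lambda\,dy/2y$ and $h=\frac5{48}y^{-3}+\cdots$.
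\end{example}

\subsection{}
Everything now rests on the following statement.

\begin{proposition}\label{pp:local}
In the setting of Section~\ref{sc:coordinates}:
\begin{enumerate}
\item Every $L_{a,b}$ is matched with some $l_\eta$, and every $l_\eta$ is matched with some
$L_{a,b}$.
\item Let $(L,l)$ and $(\hat L,\hat l)$ be matched pairs, with series $s,h$ and
$\hat s,\hat h$. Under the identifications \eqref{eq:match}, every morphism
$\phi:M_s\to M_{\hat s}$ comes from a morphism $L\to\hat L$, and also from a morphism
$l\to\hat l$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:refined}]
(1) The functors are faithful because $A\subset A_u$ and $B\subset B_u$. So local extensions of
a morphism from $X_u$ agree on overlaps, and fullness can be checked locally on $X$. By
Proposition~\ref{pp:local}(1), each object of either category locally belongs to a matched pair.
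Now apply Proposition~\ref{pp:local}(2).

(2) Let $L\in\Conn{\tX}$. Proposition~\ref{pp:local}(1) gives an open cover $\{U_i\}$ of $X$,
objects $l_i\in\tConn{p^{-1}U_i}$, and isomorphisms $\alpha_i:R(L|_{U_i})\iso\tR(l_i)$. By (1),
the maps $\alpha_j\alpha_i^{-1}$ come from unique isomorphisms $l_i\iso l_j$ over
$U_i\cap U_j$, and these satisfy the cocycle condition. So the $l_i$ glue to an object $l$, and
the $\alpha_i$ glue to an isomorphism $R(L)\iso\tR(l)$. The same argument works starting from
$l$.

(3) The claim is local. By (1), $\alpha$ locally differs from the composition \eqref{eq:match}
by an isomorphism in $\tConn{\tX}$, and we have checked the claim for that composition.
\end{proof}

\section{The Riccati equation: Proposition~\ref{pp:local}}\label{sc:proof}

\subsection{Proof of Proposition~\ref{pp:local}(1)}

\begin{lemma}\label{lm:Riccati}
For $a,b$ as in \eqref{eq:ab}, equation \eqref{eq:Riccati} has a unique solution
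$s\in y+\lambda B_u[[\lambda]]$. For $k\ge1$,
\[
s_k\,dz=(a_ky+b_k)\theta+\rho_k,
\]
where $\rho_k$ depends only on the $a_i,b_i$ with $i<k$. Moreover, $\rho_1=-dy/2y$, and
$\rho_k\in\Omega_B+dB_u$ for $k\ge2$.
\end{lemma}

\begin{proof}
The coefficient of $\lambda^k$ in \eqref{eq:Riccati} reads
\[
2ys_k=a_ky+b_k-s_{k-1}'+\sum_{0<i<k}(a_i-s_i)s_{k-i}.
\]
This determines $s_k$ recursively. Multiplying by $\theta$ gives all the claims except the last.
For that, by \eqref{eq:theta}, we must show that $s_k\,dz\in\Omega_B+dB_u$ when $k\ge2$.

Write $s=s^++s^-$ with $s^+\in A_u[[\lambda]]$ and $s^-\in yA_u[[\lambda]]$. The component of
\eqref{eq:Riccati} in $yA_u[[\lambda]]$ is $2s^+s^-+\lambda(s^-)'=as^-$. Solving for $s^+$, we
get
\[
s\,dz=s^-dz+\frac a2\,dz-\frac\lambda2\,\frac{dy}y-\frac\lambda2\,d\log\frac{s^-}y.
\]
The logarithm lies in $A_u[[\lambda]]$, since $s^-/y$ has constant term $1$. The coefficients of
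$s^-dz$ lie in $A_u\theta$. So it suffices to show that $A_u\theta\subset A\theta+dB_u$. For
$f\in A$ and $j\ge1$,
\[
d(fy^{1-2j})=\bigl((1-2j)q'f+2qf'\bigr)q^{-j}\theta.
\]
By \eqref{eq:smooth}, it follows that $q^{-j}A\theta\subset q^{1-j}A\theta+dB_u$. Induction on
$j$ finishes the proof.
\end{proof}

Condition \eqref{eq:gauge} says that $s_1dz=\eta_1$ and that $s_kdz-\eta_k\in dB_u$ for
$k\ge2$. Given $a$ and $b$, Lemma~\ref{lm:Riccati} shows that some $\eta$ of the form
\eqref{eq:eta} satisfies it.

Conversely, let $\eta$ be given, and suppose that $a_i,b_i$ have been chosen for $i<k$. By the
lemma, $\eta_k-\rho_k$ lies in $\Omega_B$ if $k=1$, and in $\Omega_B+dB_u$ if $k\ge2$. By
\eqref{eq:theta}, every element of $\Omega_B$ has the form $(a_ky+b_k)\theta$ with
$a_k,b_k\in A$. So we can choose $a_k,b_k$ to satisfy the $k$-th condition. \qed

\subsection{Proof of Proposition~\ref{pp:local}(2)}\label{sc:morphisms}
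By a \emph{lattice} we mean the $A[[\lambda]]$-span $N\subset B_u[[\lambda]]$ of two series with
constant terms $1$ and $y$. These two series form a basis of $B_u[[\lambda]]$ over
$A_u[[\lambda]]$. In this basis,
\begin{equation}\label{eq:quotient}
B_u[[\lambda]]/N\simeq(A_u/A)^2[[\lambda]]=(B_u/B)[[\lambda]].
\end{equation}

\begin{lemma}\label{lm:poles}
Let $T$ be a $\C[[\lambda]]$-linear operator on $B_u[[\lambda]]$ that preserves a lattice $N$.
If $T_0=2y\,d/dz+c$ with $c\in B$, then $\ker T\subset N$.
\end{lemma}

\begin{proof}
For $f\in B$ and $j\ge1$, we have $T_0f\in B$ and
\[
T_0(fy^{-j})=(T_0f)y^{-j}-jq'fy^{-j-1}.
\]
If this lies in $B$, then $q'f\in yB$, so $f\in yB$ by \eqref{eq:smooth}, and we can lower $j$.
Hence $T_0$ is injective on $B_u/B$. Looking at the lowest nonzero coefficient of a series, we
conclude that $T$ is injective on \eqref{eq:quotient}.
\end{proof}

Let $L=L_{a,b}$, $l=l_\eta$ and $\hat l=l_{\hat\eta}$. Put $f=\phi(1)$. The operator
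$P=\nabla^2-a\nabla-b$ commutes with $\phi$ and kills $1\in M_s$, so $Pf=0$. On $M_{\hat s}$ we
have $\nabla\circ s=s\nabla+\lambda s'$, and so \eqref{eq:Riccati} gives the factorization
\begin{equation}\label{eq:factor}
P=(\nabla+s-a)(\nabla-s).
\end{equation}

\emph{Rank two.} The first factor in \eqref{eq:factor} is $2y$ modulo $\lambda$. The second is
$\lambda\,d/dz+\hat s-s$, which is divisible by $\lambda$. Hence $P=\lambda T$, where
\[
T_0=2y\frac d{dz}+c,\qquad c=2y(\hat s_1-s_1)=(\hat\eta_1-\eta_1)/\theta\in B.
\]
The lattice $\hat L\subset M_{\hat s}$, spanned by $1$ and $\hat s$, is preserved by $P$. It is
then preserved by $T$, since \eqref{eq:quotient} has no $\lambda$-torsion. By
Lemma~\ref{lm:poles}, $f\in\hat L$. Therefore $\phi(s)=\nabla f\in\hat L$ as well, and
$\phi(L)\subset\hat L$.

\emph{Rank one.} The first factor in \eqref{eq:factor} is injective, because its reduction $2y$
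is. So $\nabla f=sf$, that is, $\phi(s)=s\phi(1)$. As $1,s$ is a basis of $M_s$, the map $\phi$
is multiplication by $f$. Viewed as a map $\tR(l)\to\tR(\hat l)$, it is multiplication by
$r=f\exp(\lambda\hat h-\lambda h)$, and horizontality means that
$\lambda\,dr+(\hat\eta-\eta)r=0$. Dividing by $\lambda\theta$, we obtain
\[
2yr'+\frac{\hat\eta-\eta}{\lambda\theta}\,r=0.
\]
The coefficient of $r$ lies in $B[[\lambda]]$ by \eqref{eq:eta} and \eqref{eq:theta}.
Lemma~\ref{lm:poles} for the lattice $B[[\lambda]]$ gives $r\in B[[\lambda]]$. So $r$ defines a
morphism $l\to\hat l$. \qed

\medskip
Theorems~\ref{th:refined} and~\ref{th:A} are now proved.

\section{Proof of Theorem~\ref{th:B}}\label{sc:foliations}

\subsection{Construction of $\Phi$}
We return to the setting of Section~\ref{sc:moduli}. A $K$-point of $\MS[[\lambda]]$ consists of
a triple $x=(\tX,l,\partial)$ over $K$ and a nilpotent element $\lambda_K\in K$. The pair
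$(l[[\lambda]],\mu+\lambda\partial)$ is an object of $\tConn{\tX}$. Apply $\F^{-1}$ to it and
substitute $\lambda=\lambda_K$. The result is a $K$-point $\Phi(x)$ of $\Cn$. Since $\F$ commutes
with change of $K$, this defines a morphism $\Phi:\MS[[\lambda]]\to\Cn$. By the definition of
$\F$ and Theorem~\ref{th:refined}(3), it has two properties:
\begin{enumerate}
\item[(i)] over $X_u$, there is an isomorphism $\Phi(x)\simeq p_*(l,\mu+\lambda_K\partial)$,
functorial in $x$ and compatible with change of $K$;
\item[(ii)] modulo $\lambda$, the morphism $\Phi$ is $\pS$.
\end{enumerate}
By (ii), $\Phi$ takes values in $\Cnfp$.

\subsection{}
We use the fiberwise criterion of flatness \cite[11.3.10]{EGA}: a morphism $Y\to Z$ of schemes
locally of finite presentation over $S$ is flat if $Y$ is flat over $S$ and the maps of fibers
$Y_t\to Z_t$, $t\in S$, are flat. It extends to algebraic stacks by passing to smooth charts.

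Apply it to $\Phi$ modulo $\lambda^n$, with $S=\spec\C[\lambda]/(\lambda^n)$. The source
$\MS\times S$ is flat over $S$, and the map of fibers is the smooth morphism $\pS$. Hence $\Phi$
is flat. Its geometric fibers are those of $\pS$, which are affine spaces. So $\Phi$ is
representable, smooth and surjective, with connected fibers.

The map from the relative tangent bundle of $\Phi$ to $T\MS$ reduces modulo $\lambda$ to the
inclusion of $\zeta_0$. It is therefore the inclusion of a subbundle $\zeta$ of the same rank as
$\zeta_0$. This subbundle consists of the deformations that $\Phi$ takes to trivial ones. In
other words, a vector field lies in $\zeta$ when it lifts, locally on $\MS$, to a derivation of
the family $\Phi(x)$ commuting with $\nabla$. Such fields are closed under the bracket. Thus
$\zeta$ is a foliation and $\Phi$ is a quotient by $\zeta$.

\subsection{}
To prove Theorem~\ref{th:B}(2), it remains to show that $\zeta_\lambda=\zeta$. The ranks agree,
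so it is enough to check that $\zeta_\lambda\subset\zeta$.

Let $x=(\tX,l,\partial)$ be a $K$-point of $\MS$, and let $\omega\in H^0(\tX,\Omega_\tX)$. The
vector $v_0(\omega)-\lambda v_\infty(\omega)$ is a triple
$x_\epsilon=(\tX_\epsilon,l_\epsilon,\partial_\epsilon)$ over $K[\epsilon][\lambda]$. Regard $x$
as a constant family over the same ring. Applying $\Phi$ modulo all powers of $\lambda$, we get
two bundles with $\lambda$-connections, $\Phi(x)$ and $\Phi(x_\epsilon)$, on
$X_{K[\epsilon]}[[\lambda]]$. The curves $\tX_\epsilon$ and $\tX$ coincide modulo $\lambda$. So
by (ii), both bundles are objects of $\Conn{\tX_{K[\epsilon]}}$.

Over $X_u$, translation by $-\epsilon\lambda\omega$ along the fibers of $T^*X$ is an isomorphism
$\tau$ from $\tX$ to $\tX_\epsilon$ that commutes with the projections to $X_u$. It satisfies
$\tau^*\mu=\mu-\epsilon\lambda\omega$. Its inverse gives one of the retractions allowed in the
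definition of $v_\infty$, so
$\tau^*(l_\epsilon,\partial_\epsilon)=(l,\partial+\epsilon\omega)$. Therefore
\[
\tau^*(\mu+\lambda\partial_\epsilon)
=(\mu-\epsilon\lambda\omega)+\lambda(\partial+\epsilon\omega)=\mu+\lambda\partial.
\]
By (i), we obtain an isomorphism $\Phi(x_\epsilon)\simeq\Phi(x)$ over $X_u$ that is the identity
modulo $\epsilon$. By Theorem~\ref{th:refined}(1) over $K[\epsilon]$, it extends to an
isomorphism over $X$. The extension is still the identity modulo $\epsilon$, because $R$ is
faithful over $K$. So $\Phi(x_\epsilon)$ is a trivial deformation, which proves
Theorem~\ref{th:B}(2).

Finally, the bracket defines a map of vector bundles
$\bigwedge^2\zeta_\lambda\to T\MS/\zeta_\lambda$ on $\MS\times\spec\C[\lambda]$. It vanishes
modulo every power of $\lambda$, since there $\zeta_\lambda$ equals the foliation $\zeta$. Hence
it is zero, which proves Theorem~\ref{th:B}(1). \qed

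\end{document}
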